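# Commutator length of products of powers in free products of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** When can a product of $m$ $N$th powers in a free group be a product of $k$ commutators, if the powers do not cancel each other up to conjugacy? We show that this is possible exactly when $2k+m\ge N+2$. The inequality is necessary in every free product of left-orderable groups. In particular, the stable commutator length of an integral chain in a free group, or in a closed orientable surface group, is either zero or at least $1/2$. The proof constructs enough integer-valued quasimorphisms of defect one to detect every chain.

## 0. Introduction

Two classical facts about powers in free groups date from 1959. The equality $a^2b^2=c^2$ forces $a$, $b$, and $c$ to commute [Ly59], and a nonidentity commutator is never a proper power [Sch59].

The quantitative form of the second fact is well understood. Duncan and Howie [DH91] proved that

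> *if the $N$th power of a nonidentity element of a free group is a product of $k$ commutators, then $2k\ge N+1$.*

Culler's examples [Cull81] show that this is sharp. So the least positive stable commutator length of an element of a free group is $1/2$. Chen [Ch18] and, independently, Ivanov and Klyachko [IK18] extended the bound to free products of torsion-free groups. The version in [IK18] concerns the equality

$$c_1\dots c_k\,d_1\dots d_l=u_1^{n_1}\dots u_m^{n_m},\tag{$*$}$$

where the $c_i$ are commutators and the $d_i$ are conjugate into the free factors:

> *if the $n_i$ are positive, and the $u_i$ lie in one conjugacy class that misses the factors, then $2k+l+m\ge n_1+\dots+n_m+2$.*

Bereznyuk and Klyachko [BK22] found the correction needed for factors with torsion, and Bereznyuk [Be22] showed that their bound for a single power is exact. For left-orderable factors, Heuer [He19] obtained the bound $1/2$ from explicit quasimorphisms.

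All these results deal with powers of *one* conjugacy class. Our aim is to drop this hypothesis, and so to find the quantitative form of the first fact too.

Some restriction is needed, since $x^{-N}(x^y)^N$ is a commutator for every $N$. Call an element of a free product of torsion-free groups a *root* if it is neither a proper power nor conjugate into a factor. In a free group or a surface group, where no decomposition is fixed, a root is any nonidentity element that is not a proper power. The *net exponent* of a root $v$ in a tuple $(g_1,\dots,g_m)$ is $\sum s_i$, taken over those $i$ for which $g_i$ is conjugate to a power $v^{s_i}$. The tuple is *balanced* if all its net exponents are zero.

**Main theorem** (a simplified form). *Suppose that $(*)$ holds in a free product of left-orderable groups, where the $c_i$ are commutators, the $d_i$ are conjugate into the factors, and the elements $u_i$ and the integers $n_i$ are arbitrary. If the tuple $(u_1^{n_1},\dots,u_m^{n_m})$ is not balanced and all its net exponents are divisible by $N$, then*
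$$2k+l+m\ge N+2.$$

When the $u_i$ are conjugate to each other, this is the inequality quoted above.

To compare the general case with earlier work, we recall a definition from [Cal09]. If $g_1\dots g_m$ lies in the commutator subgroup, the *stable commutator length* of the *integral chain* $g_1+\dots+g_m$ is
$$\operatorname{scl}(g_1+\dots+g_m)=\lim_{N\to\infty}\frac1N\min_{t_1,\dots,t_m}\operatorname{cl}\bigl((g_1^N)^{t_1}\dots(g_m^N)^{t_m}\bigr).$$
It vanishes on balanced tuples. Letting $N\to\infty$ in the main theorem, we obtain the following.

**Corollary 1.** *In a free product of left-orderable groups, every unbalanced integral chain has stable commutator length at least $1/2$.*

For chains in free groups, the best earlier bound known to us is $1/8$, due to Tao [Tao16]. It amounts to $2k+m\ge N/4+2$. Chen and Heuer [CH20] proved gap theorems for chains in amalgams and graph products, with constants smaller than $1/2$. For positive words, a sharp special case goes back to Appel and Djorup [AD68]: in a free semigroup, $z_1^N\dots z_r^N=y^N$ with $r\le N$ implies that all these words are powers of one word.

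The constant $1/2$ cannot be improved. Theorem 1 below says more: in a free group, every triple $(k,m,N)$ allowed by the inequality occurs.

The proof does not try to construct a quasimorphism that is large on a given chain. We use quasimorphisms of defect one that take only *integer* values, so it is enough to find one that does not vanish on the chain. For the longest root $v$ of the chain we construct four of them. Their alternating sum equals $1$ at $v$ and $0$ at the other roots of the chain. Hence one of the four works, although we do not know which.

The argument needs left-orderability, so it does not cover the results of [Ch18], [IK18], and [BK22] for other factors. We do not know whether the main theorem holds for all torsion-free factors. Nor do we know whether "divisible by $N$" can be weakened to "zero or at least $N$ in absolute value".

In Section 1, we derive the exact answer for free groups and surface groups from the main theorem. Section 2 collects what we need about quasimorphisms, trees, and orders. The quasimorphisms are constructed in Section 3, and the four special ones are chosen in Section 4. Section 5 contains the full statement of the main theorem and its proof.

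Several ingredients are borrowed. Highest and lowest strands of a word are used in [DH91] and, in the form of stackings, in [LW17] and [CL25]. Related counting functions on ordered trees appear in [DŠ20] and [He19]. Recursion (1) below is the play operator from the theory of hysteresis [KP89].

### Notation

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. The least number of commutators with product $g$ is $\operatorname{cl}(g)$. All orders are linear. A path in a tree has no backtracking, and $\overline{xy}$ is the path from a vertex $x$ to a vertex $y$. Free products of left-orderable groups are left-orderable (see, e.g., [DŠ20]); we use this without further mention.

## 1. Short relations between powers

**Theorem 1.** *Let $G$ be a nonabelian free group or the fundamental group of a closed orientable surface of genus at least two. Let $k\ge0$ and $m,N\ge1$. The equation*
$$[y_1,z_1]\dots[y_k,z_k]=x_1^N\dots x_m^N$$
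*has a solution in $G$ with $(x_1,\dots,x_m)$ unbalanced if and only if $2k+m\ge N+2$. In particular, the stable commutator length of an integral chain in $G$ is either $0$ or at least $1/2$.*

**Proof.** *Necessity for free groups.* Regard $G$ as the free product of the cyclic groups generated by the elements of a basis. Suppose that all roots not conjugate into these factors have net exponent zero. Abelianising the equation shows that the basis elements have net exponent zero as well, so the solution is balanced. Thus an unbalanced solution is also unbalanced in the free-product sense. The net exponents of $(x_1^N,\dots,x_m^N)$ are divisible by $N$, and the main theorem applies.

*Sufficiency for free groups.* Let $a$ and $b$ be distinct basis elements. Since we may add factors equal to $1$, three cases suffice.

**Case 1: $2k\ge N+1$ and $m=1$.** Take $x_1=[a,b]$ and use Culler's inequality $\operatorname{cl}([a,b]^N)\le\lfloor N/2\rfloor+1$ [Cull81].

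In the other two cases, we construct a connected orientable surface of genus $k$ with $m$ boundary components, together with a homomorphism from its fundamental group to $G$ that sends every boundary loop to an $N$th power. The defining relation of the surface group is then a solution.

**Case 2: $2k\le N-1$ and $m=N+2-2k$.** Take a pair of pants with boundary loops $z$, $a$, and $(za)^{-1}$. Consider the $N$-sheeted covering with monodromy
$$z\mapsto(1\ 2\ \dots\ 2k+1),\qquad a\mapsto(1\ 2\ \dots\ N).$$
Then $za$ acts as an $N$-cycle: the orbit of $1$ runs through the odd numbers up to $2k+1$, then the even numbers up to $2k$, and then the remaining numbers. The covering surface has $(N-2k)+2=m$ boundary components and Euler characteristic $-N$, so its genus is $k$. Send $z$ to $b^N$. All boundary loops become $N$th powers, and the root $b^Na$ has nonzero net exponent.

**Case 3: $2k=N$ and $m=2$.** Put $u=aba^{-1}b^{-2}$. The element $b^2u^2$ is conjugate to the commutator $b^2a^{-1}b^{-2}a$. So there is a torus with two holes whose boundary loops map to $b^2$ and $u^2$. Take a $k$-sheeted cyclic covering in which these loops have monodromy $1$ and $-1$ in $\mathbb Z/k$. It has genus $k$ and two boundary loops, which map to conjugates of $b^N$ and $u^N$. The pair $(b,u)$ is unbalanced.

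*Surface groups.* Homomorphic images of balanced tuples are balanced. The group $G$ retracts onto a free subgroup of rank two, so the solutions just constructed remain unbalanced in $G$.

For necessity, we use the theorem of Louder and Touikan on towers over free groups [LT18], of which $G$ is an example. It says that, for any finite set of pairwise nonconjugate roots of $G$, some homomorphism to a free group sends them to pairwise nonconjugate roots. Apply it to representatives of the conjugacy classes of the roots of the $x_i$ and of their inverses. An unbalanced solution in $G$ then maps to an unbalanced solution in a free group.

This proves Theorem 1 modulo the main theorem. ∎

For example, the shortest unbalanced relation $x_1^N\dots x_m^N=1$ in a nonabelian free group has exactly $N+2$ factors. Also, if $x^3y^3$ is a commutator in a free group, then $y$ is conjugate to $x^{-1}$.

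## 2. Rotation numbers, trees, and orders

By an *integral rotation number* on a free product $G$ we mean a function $\rho\colon G\to\mathbb Z$ that vanishes on the factors and satisfies
$$\rho(g^n)=n\rho(g),\qquad \rho(g^h)=\rho(g),\qquad |\rho(gh)-\rho(g)-\rho(h)|\le1$$
for all $g,h\in G$ and $n\in\mathbb Z$. The following lemma is the usual Milnor–Wood estimate.

**Lemma 1.** *If $(*)$ holds and $k+l+m\ge2$, then every integral rotation number $\rho$ satisfies*
$$\Bigl|\sum_i\rho(u_i^{n_i})\Bigr|\le 2k+l+m-2.$$

**Proof.** If $g_1\dots g_r=1$ and $r\ge2$, then $\rho(g_1\dots g_{r-1})=-\rho(g_r)$, and therefore $|\sum\rho(g_i)|\le r-2$. Apply this to $(*)$ with $r=k+l+m$. It remains to note that $\rho(d_i)=0$ and $|\rho([x,y])|=|\rho(x^{-1}x^y)|\le1$. ∎

We shall use one standard fact about quasimorphisms.

**Homogenisation lemma** [Cal09, Lemma 2.21 and Corollary 2.59]. *Suppose that a function $\varphi\colon G\to\mathbb R$ satisfies $|\varphi(gh)-\varphi(g)-\varphi(h)|\le1$ for all $g$ and $h$. Then $\overline\varphi(g)=\lim\varphi(g^n)/n$ exists, and*
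$$\overline\varphi(g^n)=n\overline\varphi(g),\qquad\overline\varphi(g^h)=\overline\varphi(g),\qquad|\overline\varphi(gh)-\overline\varphi(g)-\overline\varphi(h)|\le2.$$

From here to the end of Section 4, $G=A*B$, where $A$ and $B$ are nontrivial left-orderable groups.

Let $T$ be the Bass–Serre tree. Its vertices are the cosets $gA$ and $gB$. The edge $e_0$ joins $A$ to $B$, and $G$ acts freely and transitively on the edges. An element $g$ that is not conjugate into a factor translates a line of $T$, its *axis*, by an even number $|g|\ge2$ of edges.

The stabiliser of an axis acts faithfully on it and is torsion-free, so it is an infinite cyclic group of translations. Consequently, every element not conjugate into a factor is a power of a root, and no root is conjugate to its inverse. The stabiliser of the axis of a root $v$ is $\langle v\rangle$. We call the translates of this axis *$v$-lines*. They form the $G$-set $G/\langle v\rangle$, and we orient them equivariantly in the direction of translation.

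We need to order the $v$-lines. A subgroup $H$ of a group $K$ is *relatively convex* if $K/H$ has a $K$-invariant order. We quote two results.

**Convexity theorem** [ADŠ18]. *Maximal cyclic subgroups of free groups are relatively convex. Free factors of left-orderable groups are relatively convex.*

**Stacking theorem** [CL25]. *Let $A$ and $B$ be countable left-orderable groups, and let $v=a_1b_1\dots a_nb_n\in A*B$ be a cyclically reduced word that is not a proper power. Then there are a right action of $A*B$ on $\mathbb R$ by increasing homeomorphisms and a point $x$ such that $x\cdot v=x$ and the points $x\cdot p$, where $p$ runs over the $2n$ nonempty prefixes of $v$, are pairwise distinct.*

**Lemma 2.** *For every root $v\in G$, the set of $v$-lines has a $G$-invariant order.*

**Proof.** If $G$ is free, this is the first assertion of the convexity theorem. So Theorem 1 does not depend on the stacking theorem.

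In general, we may assume by compactness that $A$ and $B$ are countable. After conjugation, $v=a_1b_1\dots a_nb_n$. Take $x$ from the stacking theorem and let $K\ni v$ be its stabiliser. The embedding $gK\mapsto x\cdot g^{-1}$ gives an invariant order on $G/K$.

The edges $pe_0$, where $p$ runs over the nonempty prefixes of $v$, form one period of the axis of $v$. They lie in distinct $K$-orbits, because $p'p^{-1}\in K$ implies $x\cdot p'=x\cdot p$. Thus, in the graph of groups $K\backslash T$, whose edge groups are trivial, $v$ is represented by a closed path that crosses some edge exactly once. Hence $\langle v\rangle$ is a free factor of $K$, and $K/\langle v\rangle$ has a $K$-invariant order.

Transport this order to all fibres of $G/\langle v\rangle\to G/K$, and order $G/\langle v\rangle$ lexicographically. ∎

## 3. Corridors

Attach to every edge $e$ of $T$ two symbols, its *floor* $e_-$ and its *ceiling* $e_+$. These symbols are called *levels*, and $G$ acts on them in the obvious way. A *corridor* consists of

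- a $G$-invariant order on the set of all levels such that $e_-<e_+$ for every edge $e$;
- two signs $\sigma_-,\sigma_+\in\{1,-1\}$.

Imagine a horizontal beam of light sent at level $y$ along a path, finite or infinite. It *passes* an edge $e$ if $e_-\le y\le e_+$. At the first edge $e$ that it does not pass, it is stopped: it *hits the floor* if $y<e_-$, and it *hits the ceiling* if $y>e_+$. A beam that passes all edges of the path hits nothing.

Let $e$ be an edge of an oriented path $P$, and let $y$ be one of its two levels. Send two beams at level $y$ from $e$, one in each direction along $P$. We say that $y$ is *extremal on $P$* if

- $y=e_-$ and neither beam hits the floor, or
- $y=e_+$ and both beams hit the floor.

This property does not depend on the orientation of $P$. The *sign* of $e_\pm$ on $P$ is $\sigma_\pm$ if $P$ crosses $e$ from its $A$-vertex to its $B$-vertex, and $-\sigma_\pm$ otherwise. For vertices $x$ and $x'$, put
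$$f(x,x')=\text{the sum of the signs of the levels extremal on }\overline{xx'}.$$
The function $f$ is $G$-invariant, $f(x',x)=-f(x,x')$, and $f(x,x)=0$.

The effect of a finite path on beams is described by a single level. Define the *threshold* $p(X)$ of a finite path $X$ by $p(\varnothing)=-\infty$ and, for a path with first edge $e$,
$$p(eX')=\begin{cases}e_-&\text{if }p(X')<e_-,\\ e_+&\text{if }p(X')>e_+,\\ p(X')&\text{otherwise.}\end{cases}\tag{1}$$
If $X$ is nonempty, then $p(X)$ is a level of one of its edges.

**Lemma 3.** *Let $X$ be a finite path.*

a) *Let $y$ be a level of an edge outside $X$. The beam sent along $X$ at level $y$ hits the floor if and only if $y<p(X)$.*

b) *Let $X=X'eX''$, and let $y$ be a level of $e$. Then $y=p(X)$ if and only if the following two conditions hold:*

- *a beam at level $y$ passes all edges of $X'$;*
- *the beam sent along $X''$ at level $y$ hits the floor if $y=e_+$, and does not hit the floor if $y=e_-$.*

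**Proof.** a) This is clear for the empty path. Let $X=eX'$. If $y<e_-$, the beam hits the floor at once, and $y<p(X)$. If $y>e_+$, it hits the ceiling at once, and $y>p(X)$. If $e_-<y<e_+$, it enters $X'$. In this case (1) shows that $y<p(X)$ is equivalent to $y<p(X')$, and induction applies.

b) By a), the second condition says that $p(X'')>e_+$ if $y=e_+$, and that $p(X'')<e_-$ if $y=e_-$. Since $p(X'')$ is not a level of $e$, this is equivalent to $p(eX'')=y$. Each remaining step of recursion (1) either keeps the current value or replaces it by a level of an edge of $X'$. So $p(X)=y$ exactly when $p(eX'')=y$ and no replacement occurs. The absence of replacements is the first condition. ∎

**Tripod lemma.** *For any three distinct vertices,*
$$f(x_1,x_2)+f(x_2,x_3)+f(x_3,x_1)=\pm1.$$

**Proof.** Let $X_1$, $X_2$, and $X_3$ be the paths from the centre of the tripod to $x_1$, $x_2$, and $x_3$. They have no common edges, and at most one of them is empty. So the three thresholds $p_i=p(X_i)$ are distinct.

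Write $X_1=X'eX''$, and let $y$ be a level of $e$. The paths $\overline{x_1x_2}$ and $\overline{x_3x_1}$ cross $e$ in opposite directions, and $\overline{x_2x_3}$ does not cross it. Hence $y$ contributes $\pm1$ to the sum if it is extremal on exactly one of the first two paths, and contributes $0$ otherwise.

The beam sent from $e$ towards $x_1$ behaves in the same way on both paths. So does the beam sent towards the centre, if it is stopped in $X'$. Therefore $y$ can contribute only if it satisfies both conditions of Lemma 3 b), that is, only if $y=p_1$.

Let $y=p_1$. The beam sent towards the centre then enters $X_2$ on one path and $X_3$ on the other. By Lemma 3 a), it hits the floor in $X_j$ if and only if $p_1<p_j$. Thus $y$ contributes if and only if $p_1$ lies between $p_2$ and $p_3$.

The same holds for the other two legs. Exactly one of the three thresholds lies between the other two, and it is not $-\infty$. So exactly one level contributes. ∎

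**Corollary of the tripod lemma.** *For any corridor, the limit*
$$\rho(g)=\lim_{n\to\infty}\frac{f(o,g^no)}{2n}$$
*does not depend on the vertex $o$ and is an integral rotation number. If $g$ has axis $M$, oriented in the direction of translation, then*
$$2\rho(g)=\text{the sum of the signs of the levels extremal on }M,\text{ taken over one period of }g.\tag{2}$$

**Proof.** The sum in the tripod lemma is zero when two of the vertices coincide. Hence $\varphi(g)=f(o,go)$ satisfies the hypothesis of the homogenisation lemma. So $\rho=\overline\varphi/2$ is homogeneous and conjugation-invariant, and $|\rho(gh)-\rho(g)-\rho(h)|\le1$.

Two applications of the tripod lemma, together with the equality $f(go',go)=-f(o,o')$, give $|f(o,go)-f(o',go')|\le2$. Thus $\rho$ does not depend on $o$. In particular, it vanishes on elements that fix a vertex.

Now let $g$ have axis $M$. Take $o\in M$, and let $P_n$ be the path from $o$ to $g^no$. Consider the beams sent along $M$ from the edges of $M$ at the levels of these edges. They form finitely many $\langle g\rangle$-orbits. So there is a number $R$ such that each of them is either stopped within $R$ edges or never stopped.

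Consequently, whether a level is extremal on $P_n$ depends only on the part of $P_n$ within $R$ edges of it. At a distance greater than $R$ from both ends, a level is extremal on $P_n$ if and only if it is extremal on $M$. By invariance, the contributions of the two ends do not depend on $n$ when $n$ is large. For such $n$, the difference
$$f(o,g^{n+1}o)-f(o,g^no)\tag{3}$$
equals the right-hand side of (2). This proves (2).

It remains to see that (3) is even. On a path with one edge, the floor is extremal and the ceiling is not, so $f=\pm1$ on adjacent vertices. If $x''$ is an interior vertex of $\overline{xx'}$, the tripod lemma gives $f(x,x')=f(x,x'')+f(x'',x')\pm1$. By induction, $f(x,x')$ is odd whenever $x\ne x'$. So (3) is a difference of two odd numbers, and $\rho(g)\in\mathbb Z$. ∎

## 4. Four corridors

Fix a root $v$ and an invariant order on the $v$-lines (Lemma 2). The $v$-lines through a given edge correspond to the $\langle v\rangle$-orbits of edges of the axis of $v$. So every edge lies on exactly $|v|\ge2$ such lines.

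An edge $e$ is a *floor mark* of a $v$-line $L$ if $L$ is the lowest $v$-line through $e$. It is a *ceiling mark* of $L$ if $L$ is the highest one. Every edge is a floor mark of exactly one line and a ceiling mark of exactly one other line.

The group $G$ is transitive both on edges and on $v$-lines. Hence the floor marks of $L$ form a single orbit of the stabiliser of $L$, and so do its ceiling marks. Each period of $L$ therefore contains one mark of each kind, and the two kinds alternate. We list them in the positive direction:
$$\dots,\ s_0,\ t_0,\ s_1,\ t_1,\ \dots\qquad(s_i\text{ are floor marks and }t_i\text{ are ceiling marks}).$$
This numbering is unique up to a shift of the indices.

**Lemma 4.** *Let $u$ be an element with $|u|\le|v|$ whose axis $M$ is not a $v$-line. Then, for every $v$-line $L$, the axis $M$ contains at most two marks of $L$. If it contains two, they are consecutive.*

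**Proof.** The intersection $M\cap L$ is connected, so the marks of $L$ in it are consecutive. Suppose that there are three. Two of them are of the same kind and one period apart. Let them be $s_0$ and $s_1$; the case of ceiling marks is symmetric.

Replacing $u$ by $u^{-1}$ if necessary, assume that $u$ translates $M$ in the direction from $s_0$ to $s_1$. Since $|u|\le|v|$, the edge $us_0$ lies in the segment from $s_0$ to $s_1$, and hence on $L$. It is a floor mark of $uL$, so $uL\le L$. Similarly, $s_1$ lies in the segment from $us_0$ to $us_1$, and hence on $uL$. It is a floor mark of $L$, so $L\le uL$.

Thus $uL=L$, which means that $L$ is the axis of $u$. This is a contradiction. ∎

**Four-corridor lemma.** *For every root $v$, there are integral rotation numbers $\rho_{00},\rho_{01},\rho_{10},\rho_{11}$ such that the function*
$$\Delta=\rho_{11}-\rho_{10}-\rho_{01}+\rho_{00}$$
*has the following properties:*

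a) *$\Delta(v)=1$;*

b) *$\Delta(u)=0$ for every root $u$ with $|u|\le|v|$ that is not conjugate to $v^{\pm1}$.*

**Proof.** The *block* of a $v$-line $L$ consists of the levels
$$\alpha_i=(s_i)_-\quad\text{and}\quad\beta_i=(t_i)_+\qquad(i\in\mathbb Z).$$
Every level belongs to exactly one block. We compare levels from different blocks as their lines are compared. This already ensures that $e_-<e_+$ for all $e$.

Inside the blocks we use one of four orders, the same for all blocks.

| corridor | order in a block | $\beta_i<\alpha_i$? | $\beta_i<\alpha_{i+1}$? |
|---|---|---|---|
| $00$ | $\dots<\alpha_0<\alpha_1<\dots<\beta_0<\beta_1<\dots$ | no | no |
| $01$ | $\dots<\alpha_0<\beta_0<\alpha_1<\beta_1<\dots$ | no | yes |
| $10$ | $\dots>\alpha_0>\beta_0>\alpha_1>\beta_1>\dots$ | yes | no |
| $11$ | $\dots<\beta_0<\beta_1<\dots<\alpha_0<\alpha_1<\dots$ | yes | yes |

In the first row every $\alpha_i$ is below every $\beta_j$, and in the last row every $\alpha_i$ is above every $\beta_j$. All four orders are preserved by shifts of the indices, so they define $G$-invariant orders on the set of levels.

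Choose $\sigma_-$ and $\sigma_+$ so that the levels $\alpha_i$ and $\beta_i$ have sign $+1$ on their own line $L$. We use these signs in all four corridors. Let $\rho_{00},\rho_{01},\rho_{10},\rho_{11}$ be the corresponding rotation numbers.

a) Let $L$ be the axis of $v$. The floors of its edges lie in the block of $L$ or in lower blocks. Their ceilings lie in the block of $L$ or in higher blocks.

A ceiling from a higher block is above all floors of $L$, so it is not extremal on $L$. A floor $y$ from a lower block is below all ceilings of $L$, and one of the floors $vy$ and $v^{-1}y$ is higher than $y$. So one of the two beams at level $y$ hits the floor, and $y$ is not extremal either.

It remains to consider the $\alpha_i$ and $\beta_i$. A beam at such a level can be stopped on $L$ only by a floor $\alpha_j$ or a ceiling $\beta_j$.

- In corridor $00$, the forward beam from $\alpha_i$ hits the floor $\alpha_{i+1}$, and no beam from $\beta_i$ hits the floor. No level is extremal.
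- In corridor $01$, the forward beam from $\alpha_i$ hits the floor $\alpha_{i+1}$, and the backward beam from $\beta_i$ hits the ceiling $\beta_{i-1}$. No level is extremal.
- In corridor $10$, the backward beam from $\alpha_i$ hits the floor $\alpha_{i-1}$, and the forward beam from $\beta_i$ hits the ceiling $\beta_{i+1}$. No level is extremal.
- In corridor $11$, the beams from $\alpha_i$ hit the ceilings $\beta_{i-1}$ and $\beta_i$, and the beams from $\beta_i$ hit the floors $\alpha_i$ and $\alpha_{i+1}$. All the $\alpha_i$ and $\beta_i$ are extremal.

By (2), $\rho_{11}(v)=1$ and $\rho_{00}(v)=\rho_{01}(v)=\rho_{10}(v)=0$.

b) The axis $M$ of $u$ is not a $v$-line. Let $y$ be a level of an edge of $M$. Whether $y$ is extremal on $M$ depends only on how $y$ compares with the other levels of edges of $M$.

Comparisons with levels from other blocks are the same in all four corridors. By Lemma 4, at most one other level on $M$ belongs to the block of $y$. If there is one, it forms with $y$ a pair $\{\alpha_i,\beta_i\}$ or a pair $\{\beta_i,\alpha_{i+1}\}$. The table shows that the order of the first pair depends only on the first index of the corridor, and the order of the second pair only on the second index.

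Thus the contribution of $y$ to (2) depends on at most one of the two indices. It therefore cancels in the alternating sum $\Delta(u)$. This holds for every $y$, so $\Delta(u)=0$. ∎

## 5. Main theorem

**Main theorem.** *Let $G=\mathop{*}_{j\in J}A_j$ be a free product of left-orderable groups.*

a) *Let $w_1,\dots,w_r$ be roots such that $w_i$ is not conjugate to $w_{i'}^{\pm1}$ for $i\ne i'$. Then the vectors $(\rho(w_1),\dots,\rho(w_r))$, where $\rho$ runs over the integral rotation numbers of $G$, generate the group $\mathbb Z^r$.*

b) *Suppose that*
$$c_1\dots c_k\,d_1\dots d_l=u_1^{n_1}\dots u_m^{n_m},$$
*where the $c_i$ are commutators, the $d_i$ are conjugate into the factors, and the tuple $(u_1^{n_1},\dots,u_m^{n_m})$ is not balanced. Then $2k+l+m-2$ is at least the greatest common divisor of the net exponents of this tuple.*

**Proof.** a) Suppose that the vectors generate a proper subgroup. Then there are a prime $q$ and integers $\nu_1,\dots,\nu_r$, not all divisible by $q$, such that
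$$\sum_i\nu_i\rho(w_i)\equiv0\pmod q\quad\text{for every integral rotation number }\rho.\tag{4}$$
Discarding some of the $w_i$, we may assume that no $\nu_i$ is divisible by $q$.

Choose a factor $A=A_j$ that occurs in the cyclically reduced form of $w_1$, and let $B$ be the free product of the other factors. Then $G=A*B$, the groups $A$ and $B$ are left-orderable, and $w_1$ is conjugate into neither of them. An integral rotation number for this decomposition is also one for the original decomposition.

Among the $w_i$ that are not conjugate into $A$ or $B$, take $v=w_{i_0}$ with the largest translation length. Let $\Delta$ be the function given by the four-corridor lemma. Then $\Delta(w_{i_0})=1$. For $i\ne i_0$ we have $\Delta(w_i)=0$, either by that lemma or because $w_i$ is conjugate into $B$. The alternating sum of the four congruences (4) now reads $\nu_{i_0}\equiv0\pmod q$. This is a contradiction.

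b) Choose roots $w_1,\dots,w_r$ as in a) such that every $u_i$ is conjugate either into a factor or to a power of one of them. Let $\nu_1,\dots,\nu_r$ be their net exponents, and let $N$ be the greatest common divisor of these numbers. For every integral rotation number $\rho$,
$$\sum_{i=1}^m\rho(u_i^{n_i})=\sum_{i=1}^r\nu_i\rho(w_i).$$
The right-hand side is divisible by $N$. The $\nu_i$ are not all zero, so by a) it is nonzero for some $\rho$. For this $\rho$, its absolute value is at least $N$.

Finally, $k+l+m\ge2$, since otherwise the equality would be $1=u_1^{n_1}$ and the tuple would be balanced. Lemma 1 gives $N\le2k+l+m-2$. ∎
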